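\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem*{Rem*}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Smoothed Wasserstein distances under sharp tail conditions]{Exact Asymptotics of All Smoothed Wasserstein Distances under Sharp Tail Conditions}
\author{Claude}
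\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $p$-Wasserstein distance between two measures on $\R^d$ after convolution with a Gaussian of large variance $t$.
Chen and Niles-Weed found its exact asymptotics for $p=2$ and sub-Gaussian measures.
We show for every $p\in[1,\infty)$ that, if the moments agree exactly up to order $n\geq1$, the distance is asymptotic to $t^{-n/2}$ times a dual Sobolev norm of a Hermite polynomial, provided that the tails are $o(r^{-(n+1)p}(\log r)^{np/2})$.
This condition is sharp: if one of the measures satisfies it, the asymptotic formula holds if and only if the other does too.
For $p>1$ and heavier polynomial tails we identify a second term, the cost of transporting the mass that lies outside a ball of radius of order $\sqrt{t\log t}$.
For $p=\infty$ and measures of bounded support, the distance does not tend to zero, and we express its limit through cumulant generating functions.
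\end{abstract}

\maketitle

\section{Introduction}
How fast does the heat flow bring two probability measures $\mu$ and $\nu$ on $\R^d$ together?
Write
\begin{equation*}
\rho_t(x)=(2\pi t)^{-\frac d2}e^{-\frac1{2t}|x|^2}
\end{equation*}
for the heat kernel.
The Wasserstein distance $W_p(\mu*\rho_t,\nu*\rho_t)$ is nonincreasing in $t$, but $\R^d$ has no curvature to force a rate of decay.
Chen and Niles-Weed~\cite{CNW} discovered that the rate is set by the moments.
If $\mu$ and $\nu$ are sub-Gaussian and their moments first differ at order $n+1$, then
\begin{equation}\label{eq:CNW}
\lim_{t\to\infty}t^nW_2^2(\mu*\rho_t,\nu*\rho_t)=\frac1{n+1}\sum_{|\alpha|=n+1}\frac1{\alpha!}\Big|\int x^\alpha\,d(\mu-\nu)\Big|^2.
\end{equation}
For the other finite values of $p$ they showed, under the same hypothesis, that $W_p$ is of order $t^{-n/2}$.

The right side of \eqref{eq:CNW} involves only moments of order $n+1$, whereas its proof uses a Gaussian tail bound. This leaves three questions.
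\begin{enumerate}
\item Does $t^{n/2}W_p(\mu*\rho_t,\nu*\rho_t)$ converge when $p\neq2$, and to what?
\item Exactly which tails are light enough for such a formula?
\item What replaces it when the tails are heavier?
\end{enumerate}

We show that for every $p\in[1,\infty)$ the limit is the norm of an explicit polynomial in the dual of a Gaussian Sobolev space.
For $n\geq1$, the tail condition that governs the convergence is
\begin{equation}\label{eq:tail}
\mu(|x|>r)=o\big(r^{-(n+1)p}(\log r)^{np/2}\big),\qquad r\to\infty.
\end{equation}
If $\nu$ satisfies \eqref{eq:tail}, for instance if it is Gaussian or a point mass, then the limit formula holds if and only if $\mu$ satisfies \eqref{eq:tail}.
In particular, \eqref{eq:CNW} is true for measures with $2n+2$ finite moments, and no moment of smaller order is enough.

The logarithm in \eqref{eq:tail} is explained by our answer to the third question.
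Suppose that the tails decay like $r^{-s}$, where $1<p<s$.
The smoothed measures can then absorb or supply the mass of their tails at negligible cost anywhere inside the ball of radius $\sqrt{st\log t}$, and nowhere outside it, to leading order in the radius.
We prove that $W_p^p$ is asymptotically the sum of the moment term and of the cost of a transport problem in which this ball acts as a reservoir.
The two terms balance exactly at the rate in \eqref{eq:tail}.
Finally, we treat $p=\infty$, where matching finitely many moments produces no decay.

\subsection{Related work}
The closest work is~\cite{CNW}.
Our Theorem~\ref{th:main} contains its Theorem~2.1 and Corollary~2.4, and turns the two-sided estimate of its Theorem~2.3 into a limit.
We take from that paper the Hermite expansion of the smoothed densities, their lower bound by Jensen's inequality, and the use of Moser's interpolation~\cite{Mos}, which follows the approach of~\cite{AST} to the matching problem.

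Two recent results require only finitely many moments.
Paulin and Whalley~\cite{PW} prove Gaussian convolution inequalities which give, for centered $\mu$ and $p\geq2$,
\begin{equation*}
W_p(\mu*\rho_t,\rho_t)\leq C_p\,t^{-1/2}\Big(\int|x|^{2p}d\mu\Big)^{1/p}.
\end{equation*}
This is the case $n=1$, $\nu=\delta_0$.
Their bound is nonasymptotic and dimension-free, which our results are not.
On the other hand, we obtain the limiting constant, and Corollary~\ref{cor:rates} gives a necessary and sufficient condition for this rate, strictly weaker than a moment of order $2p$.
For $p=d=1$, Autran~\cite[Lemma~E.3]{Aut} obtains the limiting constant, with an error bound, from $n+2$ moments.
The case $p=1$ is linear in $\mu-\nu$ and is close to the classical moment expansion for the heat equation~\cite{DZ}; our main concern is $p>1$.

Comparisons between $W_p$ and dual Sobolev norms appear in~\cite{DNS,Pey}.
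Goldfeld, Kato, Nietert and Rioux~\cite{GKNR} show that such a norm is the directional derivative of $W_p$, and use this to study smoothed empirical measures at fixed $t$.
Asymptotic constants for $W_p$ in the one-dimensional central limit theorem were found by Rio~\cite{Rio}.

Transport with a reservoir was introduced by Figalli and Gigli~\cite{FG}, and our second term is a version of their cost for the exterior of a ball.
That a mass $\delta$ is hidden by a standard Gaussian up to distance $\sqrt{2\log(1/\delta)}$ is familiar from the detection of sparse mixtures~\cite{DJ}.
Mu, Pomatto, Strack and Tamuz~\cite{MPST} show that normalized cumulant generating functions govern stochastic dominance between bounded real random variables after independent noise is added.
On the line, a bound on $W_\infty$ amounts to two dominance relations, so the case $d=1$ of Theorem~\ref{th:infty} is closely related to their result.

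\subsection{Notation}
We let $\N=\{0,1,2,\dots\}$ and use the usual multi-index notation $x^\alpha$, $\alpha!$, $|\alpha|$ for $\alpha\in\N^d$.
The standard Gaussian measure is $\fg$, the norm of $L^p(\fg)$ is $\|\cdot\|_p$, and $q$ is the exponent conjugate to $p$.
The random vectors $X$ and $Y$ have laws $\mu$ and $\nu$, and $G\sim\fg$ is independent of them.
The law of $y+G$ has density
\begin{equation*}
\eta(x,y)=\exp\big(\langle x,y\rangle-\tfrac12|y|^2\big)
\end{equation*}
with respect to $\fg$, and the Hermite polynomials are $H_\alpha(x)=\partial_y^\alpha\eta(x,0)$.

For two finite measures of equal mass, $W_p^p\in[0,\infty]$ is the infimum of $\int|x-y|^pd\pi$ over their couplings $\pi$, and $W_\infty$ is the infimum of the essential supremum of $|x-y|$.
Convolution with a common probability measure does not increase these distances, and
\begin{equation}\label{eq:subadd}
W_p^p(\mu_1+\mu_2,\nu_1+\nu_2)\leq W_p^p(\mu_1,\nu_1)+W_p^p(\mu_2,\nu_2)
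\end{equation}
whenever $\mu_i$ and $\nu_i$ have equal masses.
Constants $C$, and those implicit in $\cO(\cdot)$, may depend on the measures and on fixed parameters, but never on $t$.

\section{Setting and main results}
Let $\mu$ and $\nu$ be probability measures on $\R^d$, and set $\Delta_\alpha=\int x^\alpha d(\mu-\nu)$ when the integral exists.
We use two conditions, for $n\in\N$ and $1\leq p<\infty$.
\begin{itemize}
\item The pair $(\mu,\nu)$ satisfies $\bM(n)$ if $\int|x|^{n+1}d|\mu-\nu|<\infty$, $\Delta_\alpha=0$ for all $|\alpha|\leq n$, and $\Delta_\alpha\neq0$ for some $|\alpha|=n+1$.
\item A finite positive measure $\omega$ satisfies $\bT(n,p)$ if
\begin{equation*}
\int_{|x|>r}|x|^p\,d\omega=o\big(r^{-np}(\log r)^{np/2}\big),\qquad r\to\infty.
\end{equation*}
\end{itemize}
Condition $\bT(0,p)$ says that the $p$th moment is finite.
For $n\geq1$, Markov's inequality and integration of the tail show that $\bT(n,p)$ is equivalent to the bound \eqref{eq:tail} for $\omega$.
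A finite moment of order $(n+1)p$ always implies $\bT(n,p)$.

\subsection{Exact asymptotics for \texorpdfstring{$1\leq p<\infty$}{finite p}}
Under $\bM(n)$, define the polynomial
\begin{equation*}
Q=\sum_{|\alpha|=n+1}\frac{\Delta_\alpha}{\alpha!}H_\alpha .
\end{equation*}
For $h\in L^p(\fg)$ with $\int h\,d\fg=0$, let
\begin{equation}\label{eq:dual}
\|h\|_{-1,p}=\sup\Big\{\int h\psi\,d\fg:\ \psi\in C_c^\infty(\R^d),\ \|\nabla\psi\|_q\leq1\Big\}.
\end{equation}

\begin{Th}\label{th:main}
Let $n\in\N$ and $1\leq p<\infty$, and assume $\bM(n)$.
\begin{enumerate}[\upshape(i)]
\item With no further hypothesis, $\liminf_{t\to\infty}t^{n/2}W_p(\mu*\rho_t,\nu*\rho_t)\geq\|Q\|_{-1,p}>0$.
\item If $|\mu-\nu|$ satisfies $\bT(n,p)$, in particular if $\mu$ and $\nu$ both do, then
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}t^{n/2}W_p(\mu*\rho_t,\nu*\rho_t)=\|Q\|_{-1,p}.
\end{equation}
\item If $\nu$ satisfies $\bT(n,p)$, then \eqref{eq:limit} holds if and only if $\mu$ satisfies $\bT(n,p)$.
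\end{enumerate}
\end{Th}

For $p=1$ the hypothesis of (ii) follows from $\bM(n)$, so \eqref{eq:limit} always holds.
The limit is finite, and in three cases it has a closed form (see Section~\ref{sec:norm}):
\begin{equation}\label{eq:values}
\|Q\|_{-1,p}=
\begin{cases}
\big(\frac1{n+1}\sum_{|\alpha|=n+1}\Delta_\alpha^2/\alpha!\big)^{1/2}&\text{if }p=2,\\[3pt]
|\Delta_{n+1}|\,\|H_n\|_p/(n+1)!&\text{if }d=1,\\[3pt]
\big|\int x\,d(\mu-\nu)\big|&\text{if }n=0.
\end{cases}
\end{equation}
The first line recovers \eqref{eq:CNW}.
Theorem~\ref{th:main} is proved in Section~\ref{sec:sharp}.

\begin{Rem*}
An assumption on one of the measures is unavoidable in (iii).
Let $(\mu_0,\nu_0)$ be a compactly supported pair satisfying $\bM(n)$, and let $\omega$ be any law with $n+1$ finite moments.
The pair $(\mu_0*\omega,\nu_0*\omega)$ has the same polynomial $Q$, and its smoothed distances are no larger.
By (i) and (ii), it satisfies \eqref{eq:limit} for every finite $p$, even if $\omega$ has no moment of order greater than $n+1$.
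\end{Rem*}

\subsection{Generalization to heavier tails}
Fix $1<p<\infty$. For $r>0$, let $\ell_r(x)=(|x|-r)_+$ be the distance from $x$ to the centered ball of radius $r$, and define
\begin{equation*}
c_r(x,y)=\min\big\{|x-y|^p,\ \ell_r(x)^p+\ell_r(y)^p\big\},\qquad
\cC_r(\mu,\nu)=\inf_\pi\int c_r\,d\pi,
\end{equation*}
where $\pi$ ranges over the couplings of $\mu$ and $\nu$.
Mass may thus travel directly from $x$ to $y$, or it may be delivered to the ball and withdrawn from it elsewhere.
Since $|\ell_r(x)-\ell_r(y)|\leq c_r(x,y)^{1/p}\leq\ell_r(x)+\ell_r(y)$, measures with finite $p$th moments satisfy
\begin{equation}\label{eq:C_bounds}
\Big|\cC_r(\mu,\nu)^{1/p}-\big(\E\ell_r(X)^p\big)^{1/p}\Big|\leq\big(\E\ell_r(Y)^p\big)^{1/p}.
\end{equation}

A positive measurable function $F$ is regularly varying of index $-s$ if $F(ur)/F(r)\to u^{-s}$ as $r\to\infty$, for every $u>0$.
In that case $F(r)=r^{-s+o(1)}$, and Potter's bound holds: for each $s'<s$ and all large $r$, we have $F(ur)\leq2u^{-s'}F(r)$ for all $u\geq1$ \cite[Theorem~1.5.6]{BGT}.

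\begin{Th}\label{th:two}
Let $1<p<s<\infty$ and let $F$ be regularly varying of index $-s$. Suppose that
\begin{equation*}
\Pb(|X|>r)+\Pb(|Y|>r)=\cO(F(r))\qquad\text{and}\qquad \E X=\E Y.
\end{equation*}
Set $A_t=t^{-np/2}\|Q\|_{-1,p}^p$ if $\bM(n)$ holds for some $n<s-1$, and $A_t=0$ if all moments of order less than $s$ agree.
Then, with $r_t=\sqrt{st\log t}$, as $t\to\infty$,
\begin{equation*}
W_p^p(\mu*\rho_t,\nu*\rho_t)=A_t+\cC_{r_t}(\mu,\nu)+o\big(A_t+r_t^pF(r_t)\big).
\end{equation*}
\end{Th}

The second term involves the original measures, with no smoothing.
Only the envelope $F$ has to be regularly varying; the tails themselves may be irregular.
We prove the upper bound in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}.

To see the size of the second term, write
\begin{equation}\label{eq:layer}
\E\ell_r(X)^p=r^p\int_1^\infty p(u-1)^{p-1}\,\Pb(|X|>ur)\,du.
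\end{equation}
Under the hypotheses of Theorem~\ref{th:two}, Potter's bound and \eqref{eq:C_bounds} give
\begin{equation}\label{eq:C_size}
\cC_r(\mu,\nu)=\cO(r^pF(r)),
\end{equation}
and $\cO$ improves to $o$ if both tails are $o(F(r))$.
If $\Pb(|X|>r)\sim F(r)$, dominated convergence in \eqref{eq:layer} produces the beta integral $\int_1^\infty p(u-1)^{p-1}u^{-s}du$.
Together with \eqref{eq:C_bounds}, this gives the following consequence.

\begin{Cor}\label{cor:regular}
In the setting of Theorem~\ref{th:two}, suppose that $\Pb(|X|>r)\sim F(r)$ and $\Pb(|Y|>r)=o(F(r))$. Then
\begin{equation*}
W_p^p(\mu*\rho_t,\nu*\rho_t)\sim A_t+\frac{\Gamma(p+1)\Gamma(s-p)}{\Gamma(s)}\,r_t^p\,\Pb(|X|>r_t).
\end{equation*}
\end{Cor}

The moment term dominates if $s>(n+1)p$, and the tail term dominates if $s<(n+1)p$.
At the threshold both can survive.
For example, if $d=1$, $\E X=0$ and $\Pb(|X|>r)\sim\theta r^{-4}\log r$ with $\theta>0$, then
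\begin{equation*}
\lim_{t\to\infty}t\,W_2^2(\mu*\rho_t,\rho_t)=\frac{(\E X^2)^2}4+\frac\theta{24}.
\end{equation*}
Here the rate in \eqref{eq:CNW} is correct but the constant is not.

We can also characterize each polynomial rate of decay. The proof is in Section~\ref{sec:sharp}.

\begin{Cor}\label{cor:rates}
Let $1<p<\infty$, let $\kappa>0$ be real, and put $F_\kappa(r)=r^{-(\kappa+1)p}(\log r)^{\kappa p/2}$.
Suppose that $\Pb(|Y|>r)=\cO(F_\kappa(r))$.
Then $W_p(\mu*\rho_t,\nu*\rho_t)=\cO(t^{-\kappa/2})$ if and only if $\Pb(|X|>r)=\cO(F_\kappa(r))$ and $\Delta_\alpha=0$ for all $|\alpha|<\kappa+1$.
\end{Cor}

\subsection{Asymptotics for \texorpdfstring{$W_\infty$}{W-infinity}}
Let $\Lambda_\mu(\theta)=\log\E e^{\langle\theta,X\rangle}\in(-\infty,\infty]$ for $\theta\in\R^d$, and define $\Lambda_\nu$ in the same way.

\begin{Th}\label{th:infty}
Suppose that $\nu$ has bounded support. Then, for every $\mu$,
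\begin{equation*}
\lim_{t\to\infty}W_\infty(\mu*\rho_t,\nu*\rho_t)=\sup_{\theta\neq0}\frac{|\Lambda_\mu(\theta)-\Lambda_\nu(\theta)|}{|\theta|}.
\end{equation*}
The limit is finite if and only if $\mu$ has bounded support, and it vanishes only if $\mu=\nu$.
\end{Th}

The proof, in Section~\ref{sec:infty}, is independent of the other sections.

\section{Upper bounds via a Gaussian reservoir}\label{sec:upper}
In this section we prove the upper bound of Theorem~\ref{th:two}, whose hypotheses are in force throughout.

We begin with an informal description.
Rescale space so that the noise has variance one.
Each smoothed measure then consists of a bulk, which is close to $\fg$, and a tail of small mass $\delta$.
A bump of mass $\delta$ and unit width at distance $z$ from the origin has density roughly $\delta e^{z^2/2}$ relative to $\fg$.
If $z$ is below $\sqrt{2\log(1/\delta)}$ by a constant factor, this density is uniformly small, so the $p$th power of its $L^p(\fg)$ norm is $o(\delta)$.
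Such a bump can be taken out of the bulk at a cost $o(\delta)$.
It therefore suffices to bring the tails to this radius and to leave the rest to a linearized transport between the bulks.

\subsection{Reductions}\label{sec:reductions}
We need two stability properties of $\cC_r$, proved in Section~\ref{sec:stab}.

\begin{Lemma}\label{lem:stab}
Let $\mu$, $\nu$ and $\omega$ be probability measures with finite $p$th moments.
\begin{enumerate}[\upshape(a)]
\item If $r\leq r'$, then
\begin{equation*}
0\leq\cC_r(\mu,\nu)^{1/p}-\cC_{r'}(\mu,\nu)^{1/p}\leq(r'-r)\big(\Pb(|X|>r)+\Pb(|Y|>r)\big)^{1/p}.
\end{equation*}
\item For any coupling $(X,X')$ of $\mu$ and $\omega$,
\begin{equation*}
\big|\cC_r(\mu,\nu)^{1/p}-\cC_r(\omega,\nu)^{1/p}\big|^p\leq\E\big[|X-X'|^p;\ |X|\vee|X'|>r\big].
\end{equation*}
\end{enumerate}
\end{Lemma}

Translating both measures by a fixed vector preserves the hypotheses, the smoothed distance and $A_t$.
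By Lemma~\ref{lem:stab}(b), it changes $\cC_r^{1/p}$ by $\cO(F(r)^{1/p})$, and so by \eqref{eq:C_size} it changes $\cC_r$ by $o(r^pF(r))$.
We may therefore assume that
\begin{equation*}
\E X=\E Y=0.
\end{equation*}

Set
\begin{equation*}
\eps=t^{-1/2},\qquad R=\eps r_t=\sqrt{s\log t},\qquad\delta=F(r_t).
\end{equation*}
The radius $r_t$ was chosen so that
\begin{equation}\label{eq:balance}
e^{-R^2/2}=\eps^s,\qquad\delta=\eps^{s+o(1)}.
\end{equation}
Let $\mu^\eps$ and $\nu^\eps$ be the laws of $\eps X$ and $\eps Y$. For every fixed $a>0$,
\begin{equation}\label{eq:tail_mass}
\mu^\eps(|x|>aR)+\nu^\eps(|x|>aR)=\cO(\delta).
\end{equation}
Put $Q_\eps=\eps^{n+1}Q$ if $\bM(n)$ holds with $n<s-1$, and $Q_\eps=0$ otherwise. Finally, let
\begin{equation*}
\tau(\lambda)=\cC_{\lambda R}(\mu^\eps,\nu^\eps),\qquad S=\|Q_\eps\|_{-1,p}^p+R^p\delta.
\end{equation*}
In view of the scaling identity
\begin{equation}\label{eq:scaling}
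W_p(\mu^\eps*\fg,\nu^\eps*\fg)=\eps\,W_p(\mu*\rho_t,\nu*\rho_t),
\end{equation}
Theorem~\ref{th:two} is equivalent to
\begin{equation}\label{eq:goal}
W_p^p(\mu^\eps*\fg,\nu^\eps*\fg)=\|Q_\eps\|_{-1,p}^p+\tau(1)+o(S).
\end{equation}
By \eqref{eq:C_size}, \eqref{eq:tail_mass} and Lemma~\ref{lem:stab}(a), there is a constant $C$ such that, for small $\eps$ and all $\lambda\in[\frac12,2]$,
\begin{equation}\label{eq:tau}
\tau(\lambda)\leq CR^p\delta,\qquad|\tau(\lambda)-\tau(1)|\leq C|\lambda-1|R^p\delta.
\end{equation}
It is thus enough to prove the upper bound in \eqref{eq:goal} with $\tau(\lambda)$ in place of $\tau(1)$ for each fixed $\lambda\in(\frac12,1)$, and the lower bound with $\tau(\lambda)$ for each fixed $\lambda\in(1,2)$.

\subsection{The bulk}
The next two lemmas are proved in Section~\ref{sec:bulk}.
The first is a standard comparison (compare \cite{DNS,Pey,GKNR}), in a form whose constant tends to one with the lower bound on the densities.

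\begin{Lemma}\label{lem:moser}
Let $f,g\in L^p(\fg)$ satisfy $\int f\,d\fg=\int g\,d\fg$ and $f,g\geq b$ for a constant $b>0$. Then
\begin{equation*}
W_p^p(f\fg,g\fg)\leq b^{1-p}\|f-g\|_{-1,p}^p.
\end{equation*}
Moreover, $\|h\|_{-1,p}\leq C_p\|h\|_p$ for every $h\in L^p(\fg)$ of mean zero.
\end{Lemma}

\begin{Lemma}\label{lem:bulk}
There is $a\in(0,\frac12)$ with the following property.
Let $\mu'$ and $\nu'$ be the restrictions of $\mu^\eps$ and $\nu^\eps$ to $\{|x|>aR\}$.
For small $\eps$ there are $f_0,g_0\in L^p(\fg)$ such that
\begin{enumerate}[\upshape(1)]
\item $f_0\fg$ and $g_0\fg$ are translates of $(\mu^\eps-\mu')*\fg$ and $(\nu^\eps-\nu')*\fg$, respectively, by vectors of length $o(\delta^{1/p})$;
\item $f_0,g_0\geq1-o(1)$ uniformly on $\R^d$;
\item $\|f_0-g_0-Q_\eps\|_p^p=o(S)$.
\end{enumerate}
\end{Lemma}

\subsection{Construction of the coupling}
Fix $\lambda\in(\frac12,1)$.
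We first replace the Gaussian noise on the tails by a bounded noise.
Let $\fu$ be the uniform law on the unit ball, and set
\begin{equation*}
\tilde\mu=f_0\fg+\mu'*\fu,\qquad\tilde\nu=g_0\fg+\nu'*\fu.
\end{equation*}
By \eqref{eq:subadd}, Lemma~\ref{lem:bulk}(1) and \eqref{eq:tail_mass},
\begin{equation}\label{eq:replace}
W_p^p(\mu^\eps*\fg,\tilde\mu)\leq o(\delta)+\mu'(\R^d)\,W_p^p(\fg,\fu)=\cO(\delta)=o(S),
\end{equation}
because $R\to\infty$. The same holds for $\nu$.

Next we split the tails.
Write $\ell=\ell_{\lambda R}$, let $\pi$ be a coupling of $\mu^\eps$ and $\nu^\eps$ attaining $\tau(\lambda)$, and let
\begin{equation*}
D=\{(x,y):|x-y|^p<\ell(x)^p+\ell(y)^p\}.
\end{equation*}
If $\ell(y)=0$, then $|x-y|\geq\ell(x)$, so $(x,y)\notin D$.
By symmetry, both $|x|$ and $|y|$ exceed $\lambda R>aR$ on $D$.
Hence the marginals $\mu_1,\nu_1$ of $\pi|_D$ satisfy $\mu_1\leq\mu'$ and $\nu_1\leq\nu'$.
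Put $\mu_2=\mu'-\mu_1$ and $\nu_2=\nu'-\nu_1$.
Since $\ell$ vanishes on $\{|x|\leq aR\}$,
\begin{equation*}
\tau(\lambda)=\int_D|x-y|^pd\pi+\int\ell^p\,d\mu_2+\int\ell^p\,d\nu_2.
\end{equation*}
Let $\hat\mu_2$ and $\hat\nu_2$ be the images of $\mu_2$ and $\nu_2$ under the nearest-point projection onto $\{|x|\leq\lambda R\}$.
This projection moves $x$ by $\ell(x)$, so
\begin{equation}\label{eq:tail_cost}
W_p^p(\mu_1,\nu_1)+W_p^p(\mu_2,\hat\mu_2)+W_p^p(\hat\nu_2,\nu_2)\leq\tau(\lambda).
\end{equation}

Write $\hat\mu_2*\fu=f_1\fg$ and $\hat\nu_2*\fu=g_1\fg$.
These measures have mass $\cO(\delta)$, have Lebesgue densities bounded by $C\delta$, and are supported in $\{|x|\leq\lambda R+1\}$.
By \eqref{eq:balance},
\begin{equation*}
\|f_1\|_\infty+\|g_1\|_\infty\leq C\delta e^{(\lambda R+1)^2/2}=\eps^{s(1-\lambda^2)+o(1)}\longrightarrow0.
\end{equation*}
Since $p>1$, it follows that
\begin{equation}\label{eq:bumps}
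\|f_1\|_p^p\leq\|f_1\|_\infty^{p-1}\|f_1\|_1=o(\delta),\qquad\|g_1\|_p^p=o(\delta).
\end{equation}
It also follows, by Lemma~\ref{lem:bulk}(2), that $f=f_0-g_1$ and $g=g_0-f_1$ are at least $1-o(1)$ uniformly.
We have obtained two decompositions into positive measures,
\begin{align*}
\tilde\mu&=f\fg+\mu_1*\fu+\mu_2*\fu+\hat\nu_2*\fu,\\
\tilde\nu&=g\fg+\nu_1*\fu+\hat\mu_2*\fu+\nu_2*\fu.
\end{align*}
The last three pairs of corresponding terms have equal masses, and hence so does the first pair.
From \eqref{eq:subadd}, \eqref{eq:tail_cost} and Lemma~\ref{lem:moser}, we get
\begin{equation*}
W_p^p(\tilde\mu,\tilde\nu)\leq(1+o(1))\|f-g\|_{-1,p}^p+\tau(\lambda).
\end{equation*}
The function $f-g-Q_\eps$ has mean zero, and its $L^p(\fg)$ norm is $o(S^{1/p})$ by Lemma~\ref{lem:bulk}(3) and \eqref{eq:bumps}.
The last assertion of Lemma~\ref{lem:moser} therefore gives $\|f-g\|_{-1,p}\leq\|Q_\eps\|_{-1,p}+o(S^{1/p})$.
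Since $\|Q_\eps\|_{-1,p}^p+\tau(\lambda)=\cO(S)$, the triangle inequality and \eqref{eq:replace} yield
\begin{equation*}
W_p^p(\mu^\eps*\fg,\nu^\eps*\fg)\leq\|Q_\eps\|_{-1,p}^p+\tau(\lambda)+o(S).
\end{equation*}
This is the required upper bound.

\section{Estimates for the bulk}\label{sec:bulk}
We now supply the two lemmas on which the construction relied, keeping the notation of Section~\ref{sec:upper}.

\subsection{Proof of Lemma~\ref{lem:moser}}
The Gaussian Poincar\'e inequality \cite[Corollary~2.4]{Pis} states that $\|\psi-\int\psi\,d\fg\|_q\leq C_q\|\nabla\psi\|_q$ for $1\leq q<\infty$.
With H\"older's inequality, it gives the last assertion of the lemma.

In particular, $\nabla\psi\mapsto\int(g-f)\psi\,d\fg$ is a bounded linear functional on a subspace of $L^q(\fg;\R^d)$.
By the Hahn--Banach theorem there is a vector field $\xi$ with $\|\xi\|_p=\|f-g\|_{-1,p}$ and
\begin{equation*}
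\int(g-f)\psi\,d\fg=\int\langle\xi,\nabla\psi\rangle\,d\fg,\qquad\psi\in C_c^\infty(\R^d).
\end{equation*}
For $u\in[0,1]$, let $m_u=(1-u)f+ug\geq b$.
The measures $m_u\fg$ have constant mass and finite $p$th moments, and they solve the continuity equation with velocity $\xi/m_u$.
For such a curve, $W_p^p$ between the endpoints is at most the time integral of the $p$th moment of the velocity; this is the Benamou--Brenier inequality \cite[Theorem~8.3.1]{AGS}, applied after normalizing the mass.
Thus
\begin{equation*}
W_p^p(f\fg,g\fg)\leq\int_0^1\!\!\int|\xi|^pm_u^{1-p}\,d\fg\,du\leq b^{1-p}\|\xi\|_p^p.
\end{equation*}

\subsection{Proof of Lemma~\ref{lem:bulk}}
Let $m\geq1$ be the largest integer smaller than $s$.
Choose $\sigma'$ and $\sigma$, and then $a\in(0,\frac12)$, so that
\begin{equation}\label{eq:parameters}
m\vee\frac sp<\sigma'<\sigma<s,\qquad\sigma-4(p-1)a^2s\geq\sigma'.
\end{equation}
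Then $m<\sigma<m+1$, and $X$ and $Y$ have finite moments of order $\sigma$.

We first claim that, for all $y\in\R^d$,
\begin{equation}\label{eq:taylor}
\Big\|\eta(\cdot,y)-\sum_{|\alpha|\leq m}\frac{y^\alpha}{\alpha!}H_\alpha\Big\|_p\leq C|y|^\sigma e^{\frac{p-1}2|y|^2}.
\end{equation}
For $|y|\geq1$, this follows from the triangle inequality and the identity $\|\eta(\cdot,y)\|_p=e^{(p-1)|y|^2/2}$.
For $|y|\leq1$, the $y$-derivatives of $\eta(x,y)$ of order $m+1$ are bounded by $C(1+|x|)^{m+1}e^{|x|}$, which belongs to $L^p(\fg)$.
Taylor's theorem then bounds the left side by $C|y|^{m+1}\leq C|y|^\sigma$.

Take $\eps$ so small that $aR\geq1$, and let $B$ be the event $\{|\eps X|\leq aR\}$. Then
\begin{equation}\label{eq:truncated}
\E\big[|\eps X|^j;B^c\big]\leq\eps^\sigma\E|X|^\sigma,\qquad0\leq j\leq m.
\end{equation}
Define
\begin{equation*}
\bar x=\E[\eps X\mid B],\qquad Z=\eps X-\bar x,\qquad f_0(x)=\E[\eta(x,Z);B],
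\end{equation*}
and define $g_0$ from $Y$ in the same way.
On $B$ we have $|Z|\leq2aR$.

\subsubsection*{Part (1)}
The measure $f_0\fg$ is the translate of $(\mu^\eps-\mu')*\fg$ by $-\bar x$.
Since $\E X=0$, \eqref{eq:truncated} gives $|\bar x|=\cO(\eps^\sigma)$.
This is $o(\delta^{1/p})$ by \eqref{eq:balance}, because $\sigma>s/p$.

\subsubsection*{Part (2)}
We have $\E[Z\mid B]=0$ and $\E[|Z|^2\mid B]\leq2aR\,\E[|Z|\mid B]=\cO(R\eps)$.
By Jensen's inequality, for every $x$,
\begin{equation*}
f_0(x)\geq\Pb(B)\exp\big(-\tfrac12\E[|Z|^2\mid B]\big)=1-o(1).
\end{equation*}

\subsubsection*{Part (3)}
For $|\alpha|\leq m$ and small $\eps$, we have $|Z^\alpha-(\eps X)^\alpha|\leq C|\bar x|(1+|\eps X|)^m$.
Together with \eqref{eq:truncated}, this shows that
\begin{equation*}
\E[Z^\alpha;B]=\eps^{|\alpha|}\E X^\alpha+\cO(\eps^\sigma).
\end{equation*}
Also $\E|Z|^\sigma=\cO(\eps^\sigma)$, and $e^{(p-1)|Z|^2/2}\leq\eps^{-4(p-1)a^2s}$ on $B$.
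We apply \eqref{eq:taylor} with $y=Z$ and integrate over $B$.
Minkowski's inequality and \eqref{eq:parameters} give
\begin{equation*}
\Big\|f_0-\sum_{|\alpha|\leq m}\frac{\eps^{|\alpha|}\E X^\alpha}{\alpha!}H_\alpha\Big\|_p=\cO(\eps^{\sigma'}).
\end{equation*}
Now subtract the corresponding expansion of $g_0$.
If $\bM(n)$ holds with $n<s-1$, then $n+1\leq m<\sigma'$, so $\|f_0-g_0-Q_\eps\|_p=o(\eps^{n+1})$.
Otherwise the two sums coincide, and $\|f_0-g_0\|_p=\cO(\eps^{\sigma'})=o(\delta^{1/p})$.
In both cases the error is $o(S^{1/p})$.

\section{Lower bounds}\label{sec:lower}
To obtain the sum of the two terms in Theorem~\ref{th:two}, we show that any coupling pays for them on disjoint events.
The bound for the moment term must therefore remain valid when an event of small probability is discarded.

\subsection{The moment term}
In this subsection we assume only $\bM(n)$. As before, $\mu^\eps$ and $\nu^\eps$ are the laws of $\eps X$ and $\eps Y$.

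\begin{Lemma}\label{lem:test}
As $\eps\to0$, uniformly over $1$-Lipschitz functions $\psi$,
\begin{equation*}
\int\psi\,d\big((\mu^\eps-\nu^\eps)*\fg\big)=\eps^{n+1}\int\psi Q\,d\fg+o(\eps^{n+1}).
\end{equation*}
\end{Lemma}

\begin{proof}
Let $\Psi(y)=\E\psi(y+G)=\int\psi\,\eta(\cdot,y)\,d\fg$.
The left side equals $\int\Psi(\eps x)\,d(\mu-\nu)$, and $\partial^\alpha\Psi(0)=\int\psi H_\alpha\,d\fg$.
By $\bM(n)$, the Taylor polynomial of $\Psi$ of degree $n+1$ contributes exactly $\eps^{n+1}\int\psi Q\,d\fg$.

Each derivative of $\Psi$ of positive order is bounded on $\R^d$ independently of $\psi$, as one sees by placing one derivative on $\psi$ and the others on the Gaussian density.
The Taylor remainder is thus at most $C|y|^{n+1}\min\{1,|y|\}$.
It contributes at most
\begin{equation*}
C\eps^{n+1}\int|x|^{n+1}\min\{1,\eps|x|\}\,d|\mu-\nu|,
\end{equation*}
which is $o(\eps^{n+1})$ by dominated convergence.
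\end{proof}

\begin{Prop}\label{prop:lower}
Let $1<p<\infty$.
For each $\eps>0$, let $(U,V)$ be a coupling of $\mu^\eps*\fg$ and $\nu^\eps*\fg$, and let $\Omega$ be an event, with $\Pb(\Omega^c)=o(\eps^{n+1})$. Then
\begin{equation*}
\liminf_{\eps\to0}\eps^{-(n+1)p}\,\E\big[|U-V|^p;\Omega\big]\geq\|Q\|_{-1,p}^p.
\end{equation*}
\end{Prop}

\begin{proof}
We may assume that the lower limit is finite, and restrict $\eps$ to a sequence along which it is attained.
Then $U-V\to0$ in probability, and $U$ converges in law to $\fg$.
Fix $\psi\in C_c^\infty(\R^d)$.
Since $\nabla\psi$ is bounded and Lipschitz,
\begin{equation*}
|\psi(U)-\psi(V)|\leq|U-V|\,J,\qquad J=|\nabla\psi(U)|+C_\psi\min\{1,|U-V|\},
\end{equation*}
and $(\E J^q)^{1/q}\to\|\nabla\psi\|_q$.
By Lemma~\ref{lem:test}, the boundedness of $\psi$ and H\"older's inequality,
\begin{align*}
\eps^{n+1}\int\psi Q\,d\fg&=\E[\psi(U)-\psi(V);\Omega]+o(\eps^{n+1})\\
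&\leq\big(\E[|U-V|^p;\Omega]\big)^{1/p}(\E J^q)^{1/q}+o(\eps^{n+1}).
\end{align*}
Divide by $\eps^{n+1}$, pass to the limit, and take the supremum over $\psi$ with $\|\nabla\psi\|_q\leq1$.
\end{proof}

\subsection{The lower bound in Theorem~\ref{th:two}}
We return to the setting of Section~\ref{sec:reductions}.
Fix $\lambda\in(1,2)$ and $\lambda'\in(1,\lambda)$.
If $|\eps X|\vee|\eps X+G|>\lambda R$, then $|\eps X|>(\lambda-\lambda')R$ or $|G|>\lambda'R$.
By independence, \eqref{eq:tail_mass} and \eqref{eq:balance},
\begin{equation}\label{eq:outside}
\E\big[1+|G|^p;\ |\eps X|\vee|\eps X+G|>\lambda R\big]\leq C\delta+CR^{p+d}e^{-(\lambda'R)^2/2}=\cO(\delta).
\end{equation}
The same holds for $Y$.

Let $(U,V)$ be an optimal coupling of $\mu^\eps*\fg$ and $\nu^\eps*\fg$, and let $\Omega=\{|U|\vee|V|\leq\lambda R\}$.
By \eqref{eq:outside}, $\Pb(\Omega^c)=\cO(\delta)$.
If $\bM(n)$ holds with $n<s-1$, this is $o(\eps^{n+1})$, and Proposition~\ref{prop:lower} gives
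\begin{equation}\label{eq:inside_cost}
\E\big[|U-V|^p;\Omega\big]\geq\|Q_\eps\|_{-1,p}^p-o(S).
\end{equation}
Otherwise $Q_\eps=0$ and \eqref{eq:inside_cost} is trivial.

The cost $c_{\lambda R}(U,V)$ vanishes on $\Omega$ and never exceeds $|U-V|^p$. Hence
\begin{equation*}
\E\big[|U-V|^p;\Omega^c\big]\geq\cC_{\lambda R}(\mu^\eps*\fg,\nu^\eps*\fg).
\end{equation*}
We apply Lemma~\ref{lem:stab}(b) in each argument, with the couplings $(\eps X,\eps X+G)$ and $(\eps Y,\eps Y+G)$.
By \eqref{eq:outside}, the $p$th root of the right side differs from $\tau(\lambda)^{1/p}$ by $\cO(\delta^{1/p})$.
By \eqref{eq:tau}, the right side is therefore $\tau(\lambda)+\cO(R^{p-1}\delta)=\tau(\lambda)+o(S)$.
Adding \eqref{eq:inside_cost}, we obtain
\begin{equation*}
W_p^p(\mu^\eps*\fg,\nu^\eps*\fg)\geq\|Q_\eps\|_{-1,p}^p+\tau(\lambda)-o(S).
\end{equation*}
This completes the proof of Theorem~\ref{th:two}.

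\section{The sharp tail condition}\label{sec:sharp}
We now prove Theorem~\ref{th:main} and Corollary~\ref{cor:rates}.
The strict positivity of $\|Q\|_{-1,p}$ is clear, since $Q$ is a nonzero polynomial.

\subsection{The case \texorpdfstring{$p=1$}{p=1}}
By \eqref{eq:subadd}, we may leave the common part $\mu\wedge\nu$ in place.
The remaining parts have finite first moments, and Kantorovich--Rubinstein duality bounds $W_1(\mu^\eps*\fg,\nu^\eps*\fg)$ above by the supremum of $\int\psi\,d((\mu^\eps-\nu^\eps)*\fg)$ over all $1$-Lipschitz $\psi$.
The supremum over $1$-Lipschitz $\psi\in C_c^\infty(\R^d)$ is a lower bound.
By Lemma~\ref{lem:test} and \eqref{eq:lip} below, both suprema equal $\eps^{n+1}(\|Q\|_{-1,1}+o(1))$.
With \eqref{eq:scaling}, this proves (i) and (ii).
Part (iii) follows, because $|\mu-\nu|$ satisfies $\bT(n,1)$ under $\bM(n)$ and $\mu\leq\nu+|\mu-\nu|$.

\subsection{Sufficiency for \texorpdfstring{$p>1$}{p>1}}
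Part (i) is Proposition~\ref{prop:lower} with $\Omega$ the whole probability space.
For the rest, note that $F_\kappa$ is regularly varying of index $-s$ with $s=(\kappa+1)p$.
Since $\log r_t\sim\frac12\log t$,
\begin{equation}\label{eq:critical}
r_t^pF_\kappa(r_t)=\Big(\frac{\log r_t}{st\log t}\Big)^{\kappa p/2}\sim(2st)^{-\kappa p/2}.
\end{equation}

Suppose first that both $\mu$ and $\nu$ satisfy $\bT(n,p)$.
If $n\geq1$, both tails are $o(F_n(r))$, the means agree, and $n+1<s=(n+1)p$.
Theorem~\ref{th:two} applies with $F=F_n$.
By \eqref{eq:critical} and the observation following \eqref{eq:C_size}, the tail term and the error are both $o(t^{-np/2})$.
This gives \eqref{eq:limit}.

If $n=0$, we claim that $W_p(\omega*\rho_t,\rho_t)\to0$ for every centered law $\omega$ with finite $p$th moment.
When $\omega$ has bounded support, this follows from Theorem~\ref{th:two} with $F(r)=r^{-2p}$.
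In general, $\omega$ is a $W_p$-limit of centered laws of bounded support, and smoothing does not increase the approximation error. This proves the claim.
Applying it to the centered versions of $\mu$ and $\nu$, we find that $W_p(\mu*\rho_t,\nu*\rho_t)\to|\E X-\E Y|$.
By \eqref{eq:values}, this is \eqref{eq:limit}.

Now suppose only that $|\mu-\nu|$ satisfies $\bT(n,p)$.
For large $r$, let $\omega$ be the restriction of $\mu\wedge\nu$ to $\{|x|>r\}$, and let $b=1-\omega(\R^d)>0$.
On $\{|x|>r\}$, the probability measures $(\mu-\omega)/b$ and $(\nu-\omega)/b$ are dominated by $|\mu-\nu|/b$, so both satisfy $\bT(n,p)$.
They also satisfy $\bM(n)$, with polynomial $Q/b$.
By \eqref{eq:subadd} and the case already treated,
\begin{equation*}
\limsup_{t\to\infty}t^{np/2}W_p^p(\mu*\rho_t,\nu*\rho_t)\leq b^{1-p}\|Q\|_{-1,p}^p.
\end{equation*}
As $r\to\infty$ we have $b\to1$. Together with (i), this proves (ii).

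\subsection{Necessity for \texorpdfstring{$p>1$}{p>1}}
We first show that a decay rate forces a tail bound, which makes Theorem~\ref{th:two} available.

\begin{Lemma}\label{lem:apriori}
Let $\kappa>0$. If $\Pb(|Y|>r)=\cO(F_\kappa(r))$ and $W_p(\mu*\rho_t,\nu*\rho_t)=\cO(t^{-\kappa/2})$, then $\Pb(|X|>r)=\cO(F_\kappa(r))$.
\end{Lemma}

\begin{proof}
Let $s=(\kappa+1)p$, and let $(U,V)$ be an optimal coupling of $\mu*\rho_t$ and $\nu*\rho_t$.
Given $X$, we have $\langle X,G\rangle\geq0$, and hence $|X+\sqrt tG|\geq|X|$, with probability at least $\frac12$.
Therefore
\begin{align*}
\tfrac12\Pb(|X|>4r_t)&\leq\Pb(|U|>4r_t)\leq\Pb(|V|>3r_t)+\Pb(|U-V|>r_t)\\
&\leq\Pb(|Y|>r_t)+\Pb\big(|G|>2\sqrt{s\log t}\big)+r_t^{-p}W_p^p(\mu*\rho_t,\nu*\rho_t).
\end{align*}
The first and third terms are $\cO(F_\kappa(r_t))$, by the hypotheses and \eqref{eq:critical}.
The second is $t^{-2s+o(1)}$, whereas $F_\kappa(r_t)=t^{-s/2+o(1)}$.
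Since $r_t$ takes all large values and $F_\kappa(r)=\cO(F_\kappa(4r))$, the lemma follows.
\end{proof}

To finish the proof of (iii), suppose that $\nu$ satisfies $\bT(n,p)$ and that \eqref{eq:limit} holds.
If $n=0$, then for large $t$ the measure $\mu*\rho_t$ is at finite distance from $\nu*\rho_t$.
It thus has a finite $p$th moment, and so does $\mu$.

If $n\geq1$, Lemma~\ref{lem:apriori} allows us to apply Theorem~\ref{th:two} with $F=F_n$.
Comparing its conclusion with \eqref{eq:limit} and using \eqref{eq:critical}, we find $\cC_r(\mu,\nu)=o(r^pF_n(r))$.
By \eqref{eq:layer}, $\E\ell_r(Y)^p=o(r^pF_n(r))$ as well. Then \eqref{eq:C_bounds} gives
\begin{equation*}
\Pb(|X|>2r)\leq r^{-p}\,\E\ell_r(X)^p=o(F_n(r)).
\end{equation*}
Hence $\mu$ satisfies $\bT(n,p)$, and Theorem~\ref{th:main} is proved.

\subsection{Proof of Corollary~\ref{cor:rates}}
Suppose that the tail and moment conditions hold.
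The means agree because $\kappa>0$, so Theorem~\ref{th:two} applies with $F=F_\kappa$.
Either $A_t=0$, or $A_t=\cO(t^{-np/2})$ with $n\geq\kappa$.
The remaining terms are $\cO(t^{-\kappa p/2})$ by \eqref{eq:C_size} and \eqref{eq:critical}.

Conversely, the rate implies the tail bound by Lemma~\ref{lem:apriori}, so all moments of order less than $\kappa+1$ exist.
If one of them differed, $\bM(n)$ would hold for some $n<\kappa$, and Theorem~\ref{th:main}(i) would contradict the rate.

\section{Exact asymptotics for \texorpdfstring{$p=\infty$}{p=infinity}}\label{sec:infty}
Let $K$ denote the supremum in Theorem~\ref{th:infty}.
If a coupling of $\mu*\rho_t$ and $\nu*\rho_t$ satisfies $|U-V|\leq w$ almost surely, then
\begin{equation*}
e^{-w|\theta|}\,\E e^{\langle\theta,V\rangle}\leq\E e^{\langle\theta,U\rangle}\leq e^{w|\theta|}\,\E e^{\langle\theta,V\rangle}.
\end{equation*}
The Gaussian factors $e^{t|\theta|^2/2}$ cancel, so $W_\infty(\mu*\rho_t,\nu*\rho_t)\geq K$ for every $t$.
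If $K<\infty$, then $\Lambda_\mu(\theta)\leq C|\theta|$, which forces $\mu$ to have bounded support. The converse is clear.
If $K=0$, the Laplace transforms agree and $\mu=\nu$.

It remains to prove the upper bound when $|X|,|Y|\leq M$ for some constant $M$.
We construct a map that matches the two densities up to a factor $1+\cO(1/t)$, and then remove this error by isoperimetry.

\subsection{An approximate transport map}
The function $h=\Lambda_\nu-\Lambda_\mu$ is smooth, with $|\nabla h|\leq2M$ and $|h(\theta)|\leq K|\theta|$.
In particular, $|\nabla h(0)|\leq K$.
Fix $\zeta>0$.
Let $\chi:\R^d\to[0,1]$ be smooth, equal to $1$ near the origin, and supported in a centered ball on which $|\nabla h|\leq K+\zeta$. Define
\begin{equation*}
v(\theta)=\chi(\theta)\int_0^1\nabla h(u\theta)\,du+(1-\chi(\theta))\frac{h(\theta)\,\theta}{|\theta|^2}.
\end{equation*}
This field is smooth, its derivative is bounded, and
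\begin{equation*}
\langle\theta,v(\theta)\rangle=h(\theta),\qquad|v(\theta)|\leq K+\zeta.
\end{equation*}
For large $t$, the map $T(x)=x+v(x/t)$ is a diffeomorphism of $\R^d$ with Jacobian determinant $1+\cO(1/t)$.
Here and below, all errors are uniform in $x$.

Write $\theta=x/t$. Since $X$ is bounded,
\begin{equation*}
\mu*\rho_t(x)=\rho_t(x)\,\E e^{\langle\theta,X\rangle-|X|^2/2t}=\rho_t(x)\,e^{\Lambda_\mu(\theta)+\cO(1/t)}.
\end{equation*}
We apply the same formula for $\nu$ at the point $T(x)$. As $v$ is bounded and $\Lambda_\nu$ is Lipschitz,
\begin{equation*}
\nu*\rho_t(T(x))=\rho_t(x)\,e^{-\langle\theta,v(\theta)\rangle+\Lambda_\nu(\theta)+\cO(1/t)}=\rho_t(x)\,e^{\Lambda_\mu(\theta)+\cO(1/t)}.
\end{equation*}
Let $P$ be the image of $\mu*\rho_t$ under $T$, and let $N=\nu*\rho_t$. By the change of variables formula,
\begin{equation}\label{eq:ratio}
W_\infty(\mu*\rho_t,P)\leq K+\zeta,\qquad e^{-C/t}\leq\frac{dP}{dN}\leq e^{C/t}.
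\end{equation}

\subsection{Removing the error}
The Hessian of $-\log N$ is $t^{-1}I-t^{-2}\Sigma(x)$, where $\Sigma(x)$ is the covariance matrix of a law supported in $\{|y|\leq M\}$.
It is therefore at least $(2t)^{-1}I$ for $t\geq2M^2$.
Under this condition, the isoperimetric inequality of Bakry and Ledoux~\cite{BL} states that
\begin{equation*}
N(A^w)\geq\Phi\big(\Phi^{-1}(N(A))+w/\sqrt{2t}\big)
\end{equation*}
for every closed set $A$ and every $w>0$.
Here $A^w$ is the closed $w$-neighborhood of $A$, and $\Phi$ is the standard normal distribution function.

Let $L(u)=\log\frac u{1-u}$.
There is a universal $c>0$ with $\Phi'\geq c\,\Phi(1-\Phi)$, that is, $(L\circ\Phi)'\geq c$.
If $0<N(A)<1$, the isoperimetric inequality and \eqref{eq:ratio} give
\begin{equation*}
L(N(A^w))\geq L(N(A))+\frac{cw}{\sqrt{2t}},\qquad L(P(A))\leq L(N(A))+\frac{2C}t.
\end{equation*}
With $w=2\sqrt2\,C/(c\sqrt t)$, we conclude that $P(A)\leq N(A^w)$.
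This inequality is trivial if $N(A)\in\{0,1\}$.
By Strassen's theorem~\cite{Str}, its validity for all closed $A$ implies $W_\infty(P,N)\leq w$. Hence
\begin{equation*}
W_\infty(\mu*\rho_t,\nu*\rho_t)\leq K+\zeta+\cO(t^{-1/2}).
\end{equation*}
Letting $t\to\infty$ and then $\zeta\to0$ proves Theorem~\ref{th:infty}.

\section{Auxiliary results}

\subsection{Proof of Lemma~\ref{lem:stab}}\label{sec:stab}
The function $c_r^{1/p}$ is the minimum of $|x-y|$ and the $p$-norm of the vector $(\ell_r(x),\ell_r(y))\in\R^2$.

For (a), we have $0\leq\ell_r(x)-\ell_{r'}(x)\leq(r'-r)\mathbf 1_{\{|x|>r\}}$. Hence
\begin{equation*}
0\leq c_r(x,y)^{1/p}-c_{r'}(x,y)^{1/p}\leq(r'-r)\big(\mathbf 1_{\{|x|>r\}}+\mathbf 1_{\{|y|>r\}}\big)^{1/p}.
\end{equation*}
The claim follows from Minkowski's inequality under an arbitrary coupling.

For (b), the function $x\mapsto c_r(x,y)^{1/p}$ is $1$-Lipschitz.
It takes the constant value $\ell_r(y)$ on $\{|x|\leq r\}$, because $|x-y|\geq\ell_r(y)$ there. Thus
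\begin{equation*}
\big|c_r(x,y)^{1/p}-c_r(x',y)^{1/p}\big|\leq|x-x'|\,\mathbf 1_{\{|x|\vee|x'|>r\}}.
\end{equation*}
Glue $(X,X')$ to any coupling $(X',Y)$ of $\omega$ and $\nu$, and apply Minkowski's inequality.
This bounds the difference in one direction. Exchanging $\mu$ and $\omega$ bounds it in the other.

\subsection{Proof of \texorpdfstring{\eqref{eq:values}}{the formulas for the limit}}\label{sec:norm}
We first check that
\begin{equation}\label{eq:lip}
\|Q\|_{-1,1}=\sup\Big\{\int\psi Q\,d\fg:\ \psi\text{ is $1$-Lipschitz}\Big\}.
\end{equation}
Since $Q$ has mean zero, we may assume $\psi(0)=0$.
Truncating $\psi$ between $-(j-|x|)_+$ and $(j-|x|)_+$ and then mollifying produces $1$-Lipschitz functions in $C_c^\infty(\R^d)$.
They can be taken to converge pointwise to $\psi$ as $j\to\infty$ and to be bounded by $1+|x|$.
Dominated convergence gives \eqref{eq:lip}.

The polynomial $Q$ is an eigenfunction of the Ornstein--Uhlenbeck operator with eigenvalue $-(n+1)$.
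Integration by parts therefore gives
\begin{equation*}
\int\psi Q\,d\fg=\frac1{n+1}\int\langle\nabla Q,\nabla\psi\rangle\,d\fg,\qquad\text{so that}\qquad\|Q\|_{-1,p}\leq\frac{\|\nabla Q\|_p}{n+1}<\infty.
\end{equation*}
Equality holds in this bound whenever $|\nabla Q|^{p-2}\nabla Q$ is almost everywhere the gradient of a locally Lipschitz function $\psi$.
Indeed, such a $\psi$ gives equality in H\"older's inequality.
After normalization it may be used in \eqref{eq:dual}: for $p=1$ by \eqref{eq:lip}, and for $p>1$ by cutoff and mollification, since $\psi$ and $\nabla\psi$ grow polynomially.

Such a function exists if $p=2$, if $d=1$, or if $n=0$.
In these cases we have, respectively,
\begin{equation*}
\|\nabla Q\|_2^2=(n+1)\sum_{|\alpha|=n+1}\frac{\Delta_\alpha^2}{\alpha!},\qquad Q'=\frac{\Delta_{n+1}}{n!}H_n,\qquad\nabla Q=\int x\,d(\mu-\nu).
\end{equation*}
This proves \eqref{eq:values}.

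\end{document}
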